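\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}

\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\uniquefp}[1]{(\!|#1|\!)}
\newcommand{\sq}{\sqsubseteq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{Soundness of Categorical Ranking Arrows\\
by a Single Join Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
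\pagestyle{plain}

\begin{abstract}
\emph{Ranking arrows}, due to Urabe, Hara and Hasuo, are certificates
of liveness that take their values in a \emph{corecursive algebra}. The
main theorem about them is soundness, and its original proof uses two
transfinite sequences and a transfinite induction. We prove the full
theorem by one elementary construction. The join of all ranking arrows
is a coalgebra-algebra homomorphism, and by the same calculation so is
the join of the \emph{sound} ranking arrows. Corecursiveness makes the
two joins equal, so every ranking arrow is sound. The proof takes a few
lines and appeals to no ordinals, no fixed-point theorem and no fusion
law.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Backgrounds}

\subsubsection{Ranking Functions}
Suppose we want to certify that the accepting state $x_2$ can be reached
from $x_0$ in the following system.
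\[
\xymatrix@C=2em{
 x_3 \ar@(ul,dl)[] & x_0 \ar[l] \ar[r] & x_1 \ar[r] & {\boxed{x_2}}
}
\]
Floyd's method~\cite{Floyd67} asks for a \emph{ranking function}. It
gives each state a rank in $\Ninf=\mathbb{N}\cup\{\infty\}$, in such a
way that each non-accepting state of finite rank has a successor of
smaller rank. Here the ranks $2,1,0,\infty$ for $x_0,x_1,x_2,x_3$ will
do. The method is \emph{sound}: a state of finite rank can reach an
accepting state.

\subsubsection{Ranking Arrows}
Urabe, Hara and Hasuo~\cite{UHH17} extended the method to arbitrary
coalgebras. In their setting a system with state space $X$ determines
two monotone functions: $g$ on predicates $X\to\Omega$, and $f$ on rank
assignments $X\to R$. The liveness property is the least fixed point
$\mu g$. A \emph{ranking arrow} is a rank assignment $b$ with
$b\sq f(b)$, and a map $q\colon R\to\Omega$ turns it into a predicate
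$q\circ b$. Let us call $b$ sound if $q\circ b\sq\mu g$.

Their main theorem~\cite[Thm.~III.12]{UHH17} says that all ranking
arrows are sound. Its central hypothesis is \emph{corecursiveness},
which gives $f$ exactly one fixed point. The proof iterates $f$
transfinitely, once from $b$ and once from $\bot$. Both sequences
stabilize, and corecursiveness identifies their limits. A transfinite
induction then shows that $q$ sends the second sequence below $\mu g$.

\subsection{Contributions}
We give a direct proof of the same theorem under the same hypotheses.
For a predicate $p$ with $g(p)\sq p$, consider
\[
 S_p=\{\,a\mid a\sq f(a)\text{ and }q\circ a\sq p\,\}.
\]
This set is closed under joins and under $f$, so its join is a fixed
point of $f$. There is only one fixed point, and hence \emph{the join
does not depend on $p$}. For $p=\top$ it lies above every ranking arrow.
For $p=\mu g$ it is sound. The theorem follows.

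The calculation behind this is Tarski's~\cite{Tarski55}. What we add is
the parameter $p$, which lets that one calculation replace both
sequences and the induction. Ordinals can also be avoided by combining
known results, namely both halves of the Knaster--Tarski theorem and a
fusion law. We write out that route in \S\ref{subsec:comparison} and
show that our proof needs only a part of its work.

\subsection{Organization of this Paper}
Notation and related work are in \S\ref{sec:prelim}. In
\S\ref{sec:main} we recall the framework, prove soundness and compare
the proofs. A probabilistic application is in \S\ref{sec:pts}, and
\S\ref{sec:concl} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Categorical Preliminaries}
We fix a functor $F\colon\Sets\to\Sets$. A \emph{coalgebra} is a
function $c\colon X\to FX$, and an \emph{algebra} is a function
$r\colon FR\to R$.

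\begin{definition}[$\Phi_{c,r}$]
For such $c$ and $r$, the function $\Phi_{c,r}\colon R^X\to R^X$ sends
$a\colon X\to R$ to
\[
 \Phi_{c,r}(a)=
 \bigl(X\xrightarrow{\,c\,}FX\xrightarrow{Fa}FR\xrightarrow{\,r\,}R\bigr).
\]
Its fixed points are called \emph{coalgebra-algebra homomorphisms}.
\end{definition}

\begin{definition}[corecursive algebra, \cite{CUV09}]
We call $r$ \emph{corecursive} if $\Phi_{c,r}$ has exactly one fixed
point for every coalgebra $c$. That fixed point is written
$\uniquefp{c}_r$.
\end{definition}

\subsection{Least and Greatest Fixed Points}
A \emph{complete lattice} is a poset $L$ in which every subset has a
join. It has a greatest element $\top$, and $L^X$ is again a complete
lattice, with order and joins taken pointwise. For a monotone
$f\colon L\to L$, an element $l$ is \emph{pre-fixed} if $f(l)\sq l$ and
\emph{post-fixed} if $l\sq f(l)$.

By the Knaster--Tarski theorem~\cite{Tarski55}, the meet of the
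pre-fixed points is the least fixed point $\mu f$, and the join of the
post-fixed points is the greatest fixed point $\nu f$. We use this to
name the liveness property and to discuss other proofs. Our soundness
proof does not invoke it.

\begin{remark}[related work]\label{rem:related}
Two known principles are close to our argument.

The first is that $l\sq f(l)$ implies $l\sq\nu f=\mu f$ when $f$ has a
unique fixed point. This is the stated idea behind~\cite{UHH17}. Kori,
Hasuo and Katsumata~\cite{KHK21} pursue it in fibrations. Kura, Unno and
Tsukada~\cite{KUT26} apply it to probabilistic programs, and they allow
$f$ to under-approximate the function of interest, which corresponds to
$q=\mathrm{id}$.

The second is \emph{fusion}~\cite{MPC95,Backhouse02}. If $f$ and $g$ are
monotone functions on complete lattices, and $h$ preserves all joins and
satisfies $h\circ f\sq g\circ h$, then $h(\mu f)\sq\mu g$. Ad\'amek,
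Milius and Moss~\cite[\S2.1]{AMM21} prove a version for
directed-complete posets without ordinals. They check that
$\{l\mid h(l)\sq\mu g\}$ contains $\bot$ and is closed under $f$ and
directed joins, and then apply Pataraia's induction principle. An
induction principle of this kind for complete lattices is the lemma
\texttt{lfp\_ordinal\_induct} of Isabelle/HOL~\cite{Isabelle}.

Thus neither condition in the definition of $S_p$ is new, and neither is
the check that it is preserved. The first comes from Tarski's proof and
the second from proofs of fusion.
\end{remark}

\section{Soundness of Categorical Ranking Functions}\label{sec:main}

The definitions in this section are those of~\cite[\S III]{UHH17}.

\subsection{Modalities and Least Fixed-Point Properties}

\begin{assumption}\label{asm:modality}
We are given a complete lattice $\Omega$ of \emph{truth values} and an
algebra $\sigma\colon F\Omega\to\Omega$, the \emph{modality}, such that
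$\Phi_{c,\sigma}$ is monotone for every coalgebra $c$.
\end{assumption}

\begin{definition}[$\sem{\mu\sigma}_c$]
For a coalgebra $c\colon X\to FX$, we write
$\sem{\mu\sigma}_c\colon X\to\Omega$ for the least fixed point of
$\Phi_{c,\sigma}$.
\end{definition}

\begin{example}\label{ex:ts}
For $F=\pow(-)\times\{0,1\}$, a coalgebra lists the successors of each
state and says whether the state is accepting. Let $\Omega=\{0\sq1\}$,
and let $\sigma(A,t)=1$ iff $t=1$ or $1\in A$. The pre-fixed points of
$\Phi_{c,\sigma}$ are the sets that contain the accepting states and are
closed under predecessors. The least one, $\sem{\mu\sigma}_c$, consists
of the states that can reach an accepting state.
\end{example}

\subsection{Ranking Domains and Ranking Arrows}

\begin{definition}[ranking domain]\label{def:domain}
Under Asm.~\ref{asm:modality}, a \emph{ranking domain} $(r,q,\sq)$
consists of an algebra $r\colon FR\to R$, a function
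$q\colon R\to\Omega$ and a partial order on $R$ such that:
\begin{enumerate}
\item\label{c:lax} $q\circ r\sq\sigma\circ Fq$;
\item\label{c:lat} $R$ is a complete lattice, and $\Phi_{c,r}$ is
 monotone for every coalgebra $c$;
\item\label{c:join} $q$ is monotone, preserves $\bot$, and satisfies
 $q(\bigsqcup K)=\bigsqcup_{k\in K}q(k)$ for every $K\subseteq R$;
\item\label{c:corec} $r$ is corecursive.
\end{enumerate}
\end{definition}

\begin{definition}[ranking arrow]
A \emph{ranking arrow} for a coalgebra $c\colon X\to FX$ is a function
$b\colon X\to R$ with $b\sq\Phi_{c,r}(b)$.
\end{definition}

We come to the main theorem. Its last assertion is
\cite[Thm.~III.12]{UHH17}.

\begin{theorem}[soundness]\label{thm:sound}
Let $(r,q,\sq)$ be a ranking domain and $b$ a ranking arrow for
$c\colon X\to FX$. Then $q\circ b\sq p$ for every pre-fixed point $p$ of
$\Phi_{c,\sigma}$. In particular,
\[
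 q\circ b\;\sq\;\sem{\mu\sigma}_c\,.
\]
\end{theorem}

\begin{proof}
Write $f=\Phi_{c,r}$ and $g=\Phi_{c,\sigma}$. For each $p\in\Omega^X$
with $g(p)\sq p$, put
\[
 S_p=\{a\in R^X\mid a\sq f(a),\ q\circ a\sq p\},
 \qquad e_p=\textstyle\bigsqcup S_p .
\]

First, $e_p\in S_p$. Indeed, each $a\in S_p$ satisfies
$a\sq f(a)\sq f(e_p)$, so $e_p\sq f(e_p)$. By Cond.~\ref{c:join} we also
have $q\circ e_p=\bigsqcup_{a\in S_p}q\circ a\sq p$.

Second, $f(e_p)\in S_p$. Indeed, applying $f$ to $e_p\sq f(e_p)$ gives
$f(e_p)\sq f(f(e_p))$. By Cond.~\ref{c:lax} and monotonicity of $g$ we
also have
\[
 q\circ f(e_p)\sq\sigma\circ Fq\circ Fe_p\circ c
 =g(q\circ e_p)\sq g(p)\sq p .
\]

Hence $e_p\sq f(e_p)\sq e_p$, and Cond.~\ref{c:corec} yields
$e_p=\uniquefp{c}_r$ for every pre-fixed point $p$. Now $\top$ is
pre-fixed and $b\in S_\top$. Therefore
\[
 q\circ b\;\sq\;q\circ e_\top\;=\;q\circ e_p\;\sq\;p .\qedhere
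\]
\end{proof}

\begin{example}
Continuing Example~\ref{ex:ts}, order $R=\Ninf$ by $\geq$, so that joins
are minima, with $\min\emptyset=\infty$. Let $r(A,1)=0$ and
$r(A,0)=1+\min A$, and let $q(n)=1$ iff $n<\infty$.
Cond.~\ref{c:lax}--\ref{c:join} are immediate. The distance to the
accepting states is a fixed point of $\Phi_{c,r}$. It is the only one:
for any fixed point $z$, induction on $n\in\mathbb{N}$ shows that
$z(x)\leq n$ iff $x$ has distance at most $n$.

The ranking arrows are now the ranking functions of \S\ref{sec:intro},
and $S_p$ consists of those that are infinite outside the set $p$. The
proof shows that their pointwise minimum is the distance function,
whichever pre-fixed $p$ we take.
\end{example}

\begin{remark}
The equation $e_\top=\uniquefp{c}_r$ says that $\uniquefp{c}_r$ is the
greatest ranking arrow. This is the optimality property
of~\cite[Rem.~III.16]{UHH17}, which is derived there separately from
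soundness.
\end{remark}

\begin{remark}
Of Cond.~\ref{c:corec} we need only that $\Phi_{c,r}$ has \emph{at most
one} fixed point, for the given $c$. This much is necessary when
$\sigma=r$ and $q=\mathrm{id}$. In that case the conclusion of the
theorem gives $z\sq z'$ for any two fixed points $z$ and $z'$, and so
$z=z'$.
\end{remark}

\subsection{Comparison with Other Proofs}\label{subsec:comparison}

The proof in~\cite{UHH17} rests on the Cousot--Cousot
theorem~\cite{CC79}, on a variant of it that starts from a post-fixed
point and is proved by a cardinality
argument~\cite[Lem.~III.13]{UHH17}, and on a transfinite induction with
three cases. None of these occurs above.

We know of no other published proof of the general theorem. A shorter
one can, however, be assembled from the two principles in
Rem.~\ref{rem:related}, and it is the more demanding point of
comparison. With $f$ and $g$ as before, it reads
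\[
 q\circ b\;\sq\;q\circ\nu f\;=\;q\circ\mu f\;\sq\;\mu g .
\]
Its work lies in the results it quotes. Once their usual proofs are
included, it constructs three elements of $R^X$ and makes two checks for
each.
\begin{itemize}
\item The join $\nu f$ of $\{a\mid a\sq f(a)\}$. One checks that
 (i)~$\nu f$ and (ii)~$f(\nu f)$ belong to this set.
\item The meet $\mu f$ of $\{a\mid f(a)\sq a\}$. Dually, one checks that
 (iii)~$\mu f$ and (iv)~$f(\mu f)$ belong to this set.
\item The join $u$ of $\{a\mid q\circ a\sq\mu g\}$, which is the value
 at $\mu g$ of the right adjoint of $q\circ(-)$. One checks that
 (v)~$u$ and (vi)~$f(u)$ belong to this set. Then $f(u)\sq u$, so
 $\mu f\sq u$, which gives fusion.
\end{itemize}
The middle item is needed because $u$ is only known to be pre-fixed.
Uniqueness of fixed points says nothing about $u$ until a fixed point
below it has been found.

In our proof the join is taken over \emph{post-fixed} elements only, and
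so it is a fixed point from the start. The middle item then disappears,
together with all use of meets and of the minimality of $\mu f$. The
other two items become the cases $p=\top$ and $p=\mu g$ of one
construction. Our first step is (i) with (v), and our second is (ii)
with (vi).

\section{Ranking Arrows for Probabilistic Transition Systems}
\label{sec:pts}

The iterative proof is used a second time in the appendix
of~\cite{UHH17}. There it is repeated in dual form to treat additive
ranking supermartingales, whose algebra is not corecursive. We show that
the statement of Thm.~\ref{thm:sound} suffices for this application too.

\subsection{Scaled Ranking Domains}
Let $F=\dist(-)\times\{0,1\}$, where $\dist$ is the discrete
distribution functor. A coalgebra $c$ amounts to a transition function
$\tau\colon X\to\dist X$ and a set $\Acc\subseteq X$. For
$0<\gamma\leq1$, define $r_\gamma\colon F[0,1]\to[0,1]$ by
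$r_\gamma(\delta,1)=1$ and
$r_\gamma(\delta,0)=\gamma\sum_s s\,\delta(s)$. Then
\[
 \Phi_{c,r_\gamma}(a)(x)=
 \begin{cases}
  1 & (x\in\Acc)\\
  \gamma\sum_y\tau(x)(y)\,a(y) & (x\notin\Acc).
 \end{cases}
\]
Take $\Omega=([0,1],\leq)$ and $\sigma=r_1$. Let $\Reach(x)$ be the
probability of visiting $\Acc$ from $x$. Conditioning on the first step
shows that $\Reach$ is a fixed point of $\Phi_{c,\sigma}$.

\begin{proposition}[{\cite[\S IV]{UHH17}}]\label{prop:scaled}
For $0<\gamma<1$, the triple $(r_\gamma,\mathrm{id},\leq)$ is a ranking
domain. Each of its ranking arrows $b$ satisfies $b\leq\Reach$.
\end{proposition}

\begin{proof}
Cond.~\ref{c:lax}--\ref{c:join} are immediate. The function
$\Phi_{c,r_\gamma}$ is a $\gamma$-contraction of $[0,1]^X$ in the
supremum metric, so Banach's theorem gives Cond.~\ref{c:corec}. Now
apply Thm.~\ref{thm:sound} with $p=\Reach$.
\end{proof}

\subsection{Additive Ranking Supermartingales}
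The next result is well known. We reduce it to Prop.~\ref{prop:scaled}
by an exponential change of scale. A logarithmic one is used similarly
in~\cite{UHH17}, to pass from multiplicative to additive
supermartingales.

\begin{proposition}[\cite{CS13,FH15}]
Let $\varepsilon>0$, and let $v\colon X\to[0,\infty]$ satisfy
$\varepsilon+\sum_y\tau(x)(y)\,v(y)\leq v(x)$ for all $x\notin\Acc$,
where the sum is over the support of $\tau(x)$. Then $v(x)<\infty$
implies $\Reach(x)=1$.
\end{proposition}

\begin{proof}
Dividing $v$ by $\varepsilon$, we may assume $\varepsilon=1$. Fix
$0<\gamma<1$ and put $b(x)=\gamma^{v(x)}$, with $\gamma^\infty=0$. The
inequality $b(x)\leq\Phi_{c,r_\gamma}(b)(x)$ is trivial if $x\in\Acc$ or
$v(x)=\infty$. Otherwise, since $s\mapsto\gamma^s$ is decreasing and
convex, Jensen's inequality gives
\[
 b(x)\leq\gamma^{\,1+\sum_y\tau(x)(y)v(y)}
 \leq\gamma\textstyle\sum_y\tau(x)(y)\,b(y).
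\]
So $b$ is a ranking arrow, and $\gamma^{v(x)}\leq\Reach(x)$ by
Prop.~\ref{prop:scaled}. Let $\gamma\to1$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Ranking arrows are sound because the greatest ranking arrow and the
greatest sound one solve the same equation, and that equation has only
one solution. A single calculation produces both arrows.

The calculation uses arbitrary joins, which the definition of ranking
domain provides. Posets of measurable functions generally lack them, so
the proof does not carry over unchanged to measurable state spaces. It
would be useful to have an equally short argument in that setting, and
one for nested fixed-point properties.

\end{document}
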